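# Odd-dimensional modular categories of rank at most 79

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the odd-dimensional modular categories of rank at most 79. Each is pointed or belongs to one of ten explicit families of cyclic gaugings of pointed categories. We also show that a nontrivial perfect one has rank at least 91. The previous bounds were 25 and 27. The main tool is an analogue of Brauer's block theory for modular categories. No computer calculation is used.

## 1. Introduction

All categories are over $\mathbb C$. A modular category is *pointed* if every simple object is invertible, and *perfect* if only the unit is.

**Previous results.** Odd-dimensional modular categories are pointed up to rank 15, by Bruillard–Rowell [BR] and Czenky–Plavnik [CP]. Czenky, Gvozdjak and Plavnik [CGP] treated ranks up to 73. They left open the perfect case from rank 25 on, and non-perfect cases in ranks
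$$33,\ 41,\ 43,\ 49,\ 51,\ 57,\ 59,\ 61,\ 65,\ 67,\ 69,\ 71,\ 73.$$
Alekseyev, Bruns, Palcoux and Petrov [ABPP] found non-pointed modular data of rank 17, correcting the earlier claim that this rank is pointed. Galindo, Plavnik and Rowell [GPR] realized these data.

The best results known to me are those of Dong and Palcoux [DP]: the classification is complete up to rank 25, and a nontrivial perfect example has rank at least 27. The numerical catalogue [AA] reaches rank 42 but is not exhaustive.

**New results.** Let $A$ be a metric group with an isometry $g$ of prime order $p$. A *gauging* of $(A,g)$ is the equivariantization of a faithful $\mathbb Z_p$-crossed braided extension of the pointed category of $A$ that induces $g$. These extensions are parametrized cohomologically in [ENO2]. Write $A_\ell^+$ and $A_\ell^-$ for the hyperbolic and anisotropic planes over $\mathbb F_\ell$.

**Theorem A.** *The non-pointed odd-dimensional modular categories of rank at most 79 are exactly the gaugings of the following pairs $(A,g)$. Every row occurs.*

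| rank | $p$ | $A$ | dimension | simple dimensions (exponents are multiplicities) |
|---|---|---|---|---|
| 17 | 3 | $A_5^-$ | 225 | $1^3\,3^8\,5^6$ |
| 25 | 3 | $A_7^+$ | 441 | $1^3\,3^{16}\,7^6$ |
| 35 | 3 | order 27, with three $g$-fixed points | 243 | $1^9\,3^{26}$ |
| 41 | 5 | $\mathbb F_3^4$ of minus type | 2025 | $1^5\,5^{16}\,9^{20}$ |
| 49 | 3 | $A_{11}^-$ | 1089 | $1^3\,3^{40}\,11^6$ |
| 49 | 5 | $A_{11}^+$ | 3025 | $1^5\,5^{24}\,11^{20}$ |
| 51 | 3 | $\mathbb Z_3\perp A_5^-$ | 675 | $1^9\,3^{24}\,5^{18}$ |
| 65 | 3 | $A_{13}^+$ | 1521 | $1^3\,3^{56}\,13^6$ |
| 73 | 7 | $A_{13}^-$ | 8281 | $1^7\,7^{24}\,13^{42}$ |
| 75 | 3 | $\mathbb Z_3\perp A_7^+$ | 1323 | $1^9\,3^{48}\,7^{18}$ |

This settles every case left open in the main theorem of [CGP]. We do not count the equivalence classes within a row.

**Theorem B.** *A nontrivial perfect odd-dimensional modular category has rank at least 91.*

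Both theorems rest on results that hold in every rank. For simple $X$, let $\chi_X(Y)=S_{XY}/d_X$ be its character and $m_X=\dim(\mathcal C)/d_X^2$ its formal codegree. Fix a prime $\mathfrak p$ of the algebraic integers above $p$. Simple objects $X,Y$ lie in the same *$p$-block* if $\chi_X\equiv\chi_Y \pmod{\mathfrak p}$. Let $T_p$ be the $p$-part of the twist matrix $T$, which has finite order.

**Theorem C.**

1. *In any modular category, the coordinate projection onto a $p$-block commutes with $ST_pS^{-1}$.*
2. *An odd-dimensional modular category with a square-free formal codegree is pointed.*

**Sources of ideas.** Section 3 is modelled on the Brauer–Osima theory of blocks of finite groups. Its rotation operator is of the kind used for Frobenius–Schur indicators [NS]. Section 4 imitates the method of exceptional characters, and uses the coprimality argument of [ENO1] as developed in [DP]. Counting with $\sum 1/m_X=1$ comes from [BR, CGP, ABPP]. We use the Feit–Thompson theorem, but none of the earlier low-rank classifications.

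## 2. Preliminaries

Let $\mathcal C$ be modular, of odd dimension $D$ and rank $r$. Write $\theta_X$ for the twists, $N=\operatorname{ord}T$, and $\tau=\sum d_X^2\theta_X$. Let $q$ be the square-free part of $D$. "Object" means an isomorphism class of simple objects. See [EGNO] for standard facts.

**Dimensions.** The category is integral, and $m_X=qu_X^2$ with $u_X$ an odd integer. Only $\mathbf 1$ is self-dual, and $N$ and $D$ have the same prime divisors [NS, §8]. Orthogonality gives
$$\sum_Y|\chi_X(Y)|^2=m_X,\qquad \sum_X\frac1{m_X}=1,\qquad \sum_Yd_Y\chi_X(Y)=0\quad(X\ne\mathbf 1).\tag{1}$$
Thus $r\ge\min m_X$. Also $r\equiv D\equiv q\pmod 8$.

**The modular representation.** By [DLN], $\tau/\bar\tau$ is a fourth root of unity. It lies in $\mathbb Q(\zeta_N)$, so $\tau^2=\pm D$. Hence
$$\tau=\pm u_{\mathbf 1}\prod_{p\mid q}\sqrt{p^*},\qquad p^*=(-1)^{(p-1)/2}p.$$
The matrices $s=\bar S/\tau$ and $T$ define a unitary representation of $SL_2(\mathbb Z)$ with orthonormal basis $(e_X)$. By [DLN, Theorem II], it has the following properties.

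- It factors through $SL_2(\mathbb Z/N)=\prod_pG_p$, where $G_p=SL_2(\mathbb Z/N_p)$ and $N_p$ is the $p$-part of $N$. Accordingly $s=\prod s_p$ and $T=\prod T_p$.
- The Galois group $\{\sigma_a:a\in(\mathbb Z/N)^\times\}$ permutes the objects, with
$$\sigma(S_{XY})=S_{\sigma X,Y}=S_{X,\sigma Y},\qquad d_{\sigma X}=d_X,\qquad\theta_{\sigma X}=\sigma^2(\theta_X).$$
The element $\sigma_{-1}$ acts as duality.
- The diagonal torus acts by these permutations, multiplied by the Jacobi symbol $\left(\frac aq\right)$.

The image of $G_p$ is generated by $T_p$ and $sT_ps^{-1}$. A $G_p$-module on which $T_p^p=1$ factors through $SL_2(\mathbb F_p)$.

Let $K_X$ be the field of values of $\chi_X$. Its degree is the size of the Galois orbit of $X$, and it is non-real if $X\neq\mathbf 1$. We have $\chi_X(Y)\in K_X\cap K_Y$.

**Lemma 2.1.** *We have $\chi_X(X)\equiv\theta_X^2\pmod 2$. In particular, $\chi_X(X)\ne0$ and $\theta_X\in K_X$.*

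*Proof.* In $\mathbb Z[\zeta_N]$ we have $x^2\equiv\sigma_2x \pmod 2$. So the Verlinde formula gives $N_{XX}^Z\equiv\delta_{Z,\sigma_2X}\pmod 2$. Therefore
$$S_{XX}=\theta_X^{-2}\sum_ZN_{XX}^Zd_Z\theta_Z\equiv\theta_X^2\pmod2.$$
Roots of unity of odd order are distinct modulo 2. Hence any $\sigma$ fixing $X$ fixes $\theta_X$. ∎

**Simple categories.** We call $\mathcal C$ *simple* if it is non-pointed and has no proper nontrivial fusion subcategory.

A symmetric subcategory of $\mathcal C$ is $\operatorname{Rep}(H)$ with $|H|$ odd, and $H$ is solvable by Feit–Thompson. So every fusion subcategory of a perfect $\mathcal C$ is nondegenerate. A perfect $\mathcal C$ is therefore a Deligne product of simple categories, as observed in [CP].

In general, the invertible objects of $\mathcal C_{\rm ad}$ span its Müger centre, which is Tannakian. If this centre is trivial, then $\mathcal C=\mathcal C_{\rm pt}\boxtimes\mathcal C_{\rm ad}$ with $\mathcal C_{\rm ad}$ perfect.

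If $d_X,d_Y$ are coprime, then either $S_{XY}=0$ or the double braiding on $X\otimes Y$ is scalar [ENO1, Lemma 7.1]. In the second case $X$ centralizes $Y\otimes Y^*$. Hence, for simple $\mathcal C$,
$$X,Y\ne\mathbf 1,\quad\gcd(d_X,d_Y)=1\quad\Longrightarrow\quad S_{XY}=0.\tag2$$

## 3. Blocks

**Proof of Theorem C(1).** Here $\mathcal C$ is any modular category. Let $X,Y,V$ be objects such that $p$ divides the order of $\theta_Y/\theta_X$. We claim that
$$\dim\operatorname{Hom}(Y,X\otimes V^{\otimes p^k})\longrightarrow0\quad p\text{-adically as }k\to\infty.\tag3$$

Put $n=p^k$. Let $c_0,\dots,c_{n-1}$ be the braid generators on the strands $X,V,\dots,V$. The $n$-th power of $c_0^2c_1\cdots c_{n-1}$ is the full twist. So $\theta_Vc_0^2c_1\cdots c_{n-1}$ acts on the Hom space with $n$-th power $\theta_Y/\theta_X$. Each of its eigenvalues $\lambda$ is therefore a root of unity of order divisible by $p^{k+1}$, and $p^k$ divides $[\mathbb Q(\lambda):\mathbb Q]$.

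The finitely many structure constants of $\mathcal C$ generate a field whose algebraic elements form a number field $F$. This field does not depend on $k$, and the characteristic polynomial of our operator lies in $F[x]$. Every irreducible factor has degree divisible by $p^k/\gcd(p^k,[F:\mathbb Q])$. This proves (3).

The fusion matrix of $V$ is $N_V=S^{-1}\operatorname{diag}(\chi_Z(V))S$. So, $\mathfrak p$-adically,
$$\lim_k N_V^{p^{k!}}=S^{-1}\operatorname{diag}\big(\omega(\chi_Z(V))\big)S,$$
where $\omega(x)$ is the Teichmüller representative of $x \bmod \mathfrak p$. By (3), this limit commutes with $T_p$.

The functions $Z\mapsto\omega(\chi_Z(V))$ are constant on blocks and separate blocks. So the projection $P$ onto a block is a polynomial in these diagonal matrices. Thus $S^{-1}PS$ commutes with $T_p$. ∎

From now on $D$ is odd. Theorem C(1) then says that **each $p$-block spans a $G_p$-submodule**. The inertia group $I_p=(\mathbb Z/N_p)^\times$ also preserves each $p$-block. The block of $\mathbf 1$ is called *principal*.

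**Lemma 3.1.** *If $p\nmid m_X$, then $\{X\}$ is a $p$-block and $G_p$ fixes $e_X$. In particular, $p\nmid\operatorname{ord}\theta_X$.*

*Proof.* If $Y\neq X$ were in the block, then $m_X\equiv\sum_V\chi_Y(V)\overline{\chi_X(V)}=0\pmod{\mathfrak p}$. So the block is $\{X\}$, and $G_p$ acts on $e_X$ by a character. Then $se_X$ is a $T_p$-eigenvector with the same eigenvalue as $e_X$. Its $e_{\mathbf 1}$-coordinate is nonzero, so the eigenvalue is 1 and the character is trivial. ∎

If $m_X$ is a power of a prime $\ell$, it follows that $se_X=s_\ell e_X$. This gives:

**Corollary 3.2.** *If $m_X$ is a power of $\ell$, then $K_X\subseteq\mathbb Q(\zeta_{N_\ell})$. Every object in the support of $\chi_X$, including $X$, lies in the principal $\ell$-block and has twist of $\ell$-power order.*

**Lemma 3.3.** *Suppose $v_p(m_X)=1$. Then all objects in the $p$-block $b$ of $X$ have the same dimension and the same prime-to-$p$ part of the twist. Exactly one of them, $X_0$, has twist of order prime to $p$. It is fixed by $I_p$, and $(s_p)_{X_0X_0}=\pm1/\sqrt{p^*}$.*

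*Proof. Step 1: $b$ consists of two $I_p$-orbits, of sizes dividing $p-1$.*

Let $k=\mathbb Q_p(\zeta_{N/N_p})$, with ring of integers $O$. An $I_p$-orbit $\Omega\subseteq b$ of size $e$ has a field of character values $L_\Omega$, totally ramified of degree $e$ over $k$. Let $\delta$ be the exponent of its different, and put $j=v_p(e)+1$. The conductor–discriminant formula gives
$$\delta\le j(e-1),\qquad\delta=e-1\ \text{ if }j=1,\qquad\delta\ge 4e/3\ \text{ if }j\ge2.\tag4$$

The block corresponds to a local factor $R$ of $O\otimes K_0(\mathcal C)$. This is an order in $\prod_{\Omega\subseteq b}L_\Omega$. It is self-dual for the form $\sum_\Omega\operatorname{Tr}(x_\Omega y_\Omega)/m_\Omega$, which is the coefficient of $\mathbf 1$ in $xy$. Write $\#$ for dual lattices.

Let $\Omega$ be the orbit of $X$, let $L=L_\Omega$, and let $\pi$ be a uniformizer of $L$. The dual of the maximal order lies in $R$, so $\pi^{e-\delta}O_L\times0\subseteq R$. Hence $\delta\le e$. By (4), $e\mid p-1$ and $\pi O_L\times0\subseteq R$. Also $b\ne\Omega$, because $e/m_X\notin O$.

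Let $R'$ be the projection of $R$ to the remaining factors, with maximal ideal $\mathfrak m'$. The maximal ideal of $R$ is $\pi O_L\times\mathfrak m'$. Its dual $O_L\times\mathfrak m'^{\#}$ contains $R$ with colength one. Since
$$R\subsetneq O_L\times R'\subseteq O_L\times\mathfrak m'^\#,$$
we get $\mathfrak m'^\#=R'$.

If $R'$ were not maximal, some integral $x\notin R'$ would satisfy $x\mathfrak m'\subseteq R'$. The set $x\mathfrak m'$ contains no unit, so $x\mathfrak m'\subseteq\mathfrak m'$. Dualizing gives $x\in R'$, a contradiction. So $R'$ is maximal and local, and $b\setminus\Omega$ is a single orbit.

Denote its invariants by $e',\delta',j',m'$. Since $e/m_X+e'/m'\in O$, we have $v_p(m')=j'$. Then $R'^\#=\mathfrak m'$ gives $\delta'=e'j'-1$. By (4), $j'=1$.

*Step 2.* The vector $v=\sum_{Y\in b}d_Ye_Y$ is the projection of $\tau se_{\mathbf 1}$ to the span of $b$. So $s_p^{-1}v$ is fixed by $T_p$. Since $p\mid q$, the torus of $G_p$ acts on this vector by the Legendre symbol. Thus $T_p$ has a fixed vector in the span of $b$ and does not act trivially there.

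One orbit $\Omega_0$ therefore has twists of order prime to $p$. By Lemma 2.1, the other orbit $\Omega_1$ has size $p-1$. The $p$-parts of its twists form one square class of primitive $p$-th roots of unity.

By the character table of $SL_2(\mathbb F_p)$, every constituent is trivial or is one of the two halves of a single Weil representation. Only the half of dimension $(p+1)/2$ has a $T_p$-fixed vector with Legendre torus character. That vector is unique up to a scalar, and its normalized diagonal $s_p$-coefficient is $\pm1/\sqrt{p^*}$.

In the span of $b$, the only such vectors are the multiples of $w=\sum_{Y\in\Omega_0}e_Y$. So $s_pw$ is proportional to $v$, and $\Omega_0$ carries exactly $1/p$ of $\|v\|^2$. If $d_0,d_1$ are the dimensions on the two orbits, this says that $|\Omega_0|=(d_1/d_0)^2$.

Only the trivial and Legendre torus characters can occur on $T_p$-fixed vectors, so $|\Omega_0|\le2$. Hence $|\Omega_0|=1$ and $d_0=d_1$. Finally, $s_pw$ has full support on $b$ and is an eigenvector of $T_{p'}$ for every prime $p'\ne p$. ∎

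**Normalization.** Fix a prime $\ell$, and suppose $v_p(m_X)\le1$ for all $p\ne\ell$. Applying Lemma 3.3 one prime at a time, we may replace $X$ by an object of the same dimension whose twist has $\ell$-power order. Then $K_X\subseteq\mathbb Q(\zeta_{N_\ell})$.

Let $\Pi$ be the projection onto the objects with twist of $\ell$-power order, and put $s'=\prod_{p\ne\ell}s_p$. The projection $\Pi$ is the product, over $p\neq\ell$, of the projections onto the $T_p$-fixed spaces. So Lemmas 3.1 and 3.3 give
$$\Pi s'e_X=\kappa e_X,\qquad\Pi s'^{-1}e_X=\bar\kappa e_X,\qquad\kappa=\pm\prod_{p\mid m_X,\ p\ne\ell}\frac1{\sqrt{p^*}}.\tag5$$

**Proof of Theorem C(2).** Let $m_X$ be square-free. Normalize $X$ with respect to a prime $\ell\nmid D$, so that $s'=s$. The vector $\Pi se_X$ has a nonzero $e_{\mathbf 1}$-coordinate, so (5) forces $X=\mathbf 1$. Hence $D$ is square-free, and every $d_Y$ is 1. ∎

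## 4. Small codegrees in simple categories

Throughout this section $\mathcal C$ is simple.

**Lemma 4.1.**

(a) *No $d_X$ with $X\neq\mathbf 1$ is a prime power, and $D$ has at least three prime factors.*

(b) *Let $X\ne\mathbf 1$ have $u_X=\ell$ prime, and let $b$ be the principal $\ell$-block. Then $d_Y\mid d_X$ for all $Y\in b$.*

(c) *In (b), suppose that $1+\sum_{Y\in b\setminus\mathbf 1}a_Yd_Y\in d_X\mathbb Z$ for some algebraic integers $a_Y$. Then the $d_Y$ with $a_Y\ne0$ include three distinct proper divisors of $d_X$. Moreover, $d_X$ has at least three prime factors.*

*Proof.* (a) By (1), for each prime $p$ there is $Y\ne\mathbf 1$ with $\chi_X(Y)\ne0$ and $p\nmid d_Y$. By (2), $d_X$ is not a power of $p$. If $D$ had at most two prime factors, each would divide every $d_X$ with $X\ne\mathbf 1$, and hence would divide $D-1$.

(b) For $Y\in b\setminus\mathbf 1$, Lemmas 3.1 and 3.3 give $\ell^2\mid m_Y$. So $\ell\mid u_Y$.

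(c) Any $Y,Z\in b\setminus\mathbf 1$ have non-coprime dimensions. Otherwise we may assume $\ell\nmid d_Z$, and then $\chi_Y(Z)\equiv d_Z\not\equiv0$ contradicts (2). The proper divisors occurring in the relation thus have gcd 1 but are pairwise non-coprime. Both claims follow. ∎

Given $\chi_X$, the *weight* of a set $\Omega$ of objects is $\sum_{Y\in\Omega}|\chi_X(Y)|^2$. By the AM–GM inequality, a Galois orbit in the support has weight at least its size. Equality holds only if the values are roots of unity. Every orbit other than $\{\mathbf 1\}$ has even size.

**Proposition 4.2.** *If $u_X=\ell$ is a prime not dividing $q$, then $\ell\ge11$ and $D$ has at least four prime factors.*

*Proof.* Normalize $X$ as in (5), and write $d=d_X$ and $\theta=\theta_X$. Lemma 4.1(a) gives $X\ne\mathbf 1$. We have $\tau\kappa=\eta\ell d$ with $\eta=\pm1$.

Let $\Sigma$ be the set of $Y$ with $\chi_X(Y)\ne0$ and with twist of $\ell$-power order. It contains $\mathbf 1$ and $X$. Since $\Pi se_X=\kappa s_\ell e_X$, it lies in the principal $\ell$-block. For $Z\in\Sigma$, (5) gives
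$$\langle T^{-k}\Pi se_X,se_Z\rangle=q^{-1}\langle s_\ell^{-1}T_\ell^{-k}s_\ell e_X,e_Z\rangle .$$
Using $s_\ell^{-1}T_\ell^{-1}s_\ell=T_\ell s_\ell T_\ell$, we obtain the cases $k=0,1$ of
$$\sum_{Y\in\Sigma}\theta_Y^k\chi_X(Y)\overline{S_{ZY}}=\begin{cases}\ell^2d\,\delta_{XZ},&k=0,\\ \eta\ell d\,\sigma_k^{-1}\big(\theta^{-1}\theta_Z^{-1}\chi_X(Z)\big),&k\in I_\ell.\end{cases}\tag6$$
For general $k\in I_\ell$, apply the case $k=1$ to $\sigma_k^{-1}X$ and $\sigma_k^{-1}Z$, and then apply $\sigma_k$. The constant $\kappa$ is unchanged, because the torus of $G_\ell$ commutes with $\Pi s'$.

In particular, $\Sigma$ has weight $\ell^2$. Taking $k=0$ and $Z=\mathbf 1$, Lemma 4.1(c) shows that $d$ has at least three prime factors. It also shows that $\Sigma\setminus\mathbf 1$ has at least four Galois orbits, counting that of $X$.

It remains to prove that $\ell\nmid d$ and $\ell>7$. Note that if $\ell\mid d$, then $\chi_X(X)$ lies in the prime above $\ell$.

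**Case 1: some twist in $\Sigma$ has order at least $\ell^2$.** By Lemma 2.1, this order is $\ell^2$ and the corresponding orbit has size $\ell(\ell-1)$. The other nontrivial orbits have total weight at most $\ell-1$.

If $\ell\mid d$, the weight of the orbit of $X$ is a multiple of $\ell$. So it is the large orbit, with weight exactly $\ell(\ell-1)$. Then $\chi_X(X)$ is a root of unity, a contradiction.

If $\ell\le7$, the existence of four orbits forces $\ell=7$. The other orbits are then three pairs with trivial twist and values $\pm1$. Average (6), with $Z=\mathbf 1$, over $k\equiv1\pmod 7$. This gives
$$1+2(\pm d_1\pm d_2\pm d_3)\in\{0,\pm7d\},$$
where $d_i\le d$. This is impossible.

**Setup for the remaining cases.** Now all twists in $\Sigma$ have order dividing $\ell$. By (6), $\chi_X$ takes values in $\mathbb Q(\zeta_\ell)$ on $\Sigma$. Let $\operatorname{Tr}$ be the trace of this field over $\mathbb Q$. Let $y$ be the restriction of $\chi_X$ to the objects with trivial twist. Put
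$$\alpha=\eta\theta^{-2}\chi_X(X),\qquad\nu_a=\sum_Y y(Y)\overline{\sigma_ay(Y)},\qquad\nu=\nu_1.$$
By Lemma 2.1, $\alpha\equiv1\pmod2$. Averaging (6) over $k \bmod\ell$, with $Z=\mathbf 1$ and with $Z=\sigma_aX$, gives
$$\sum_Yd_Yy(Y)=\eta d\operatorname{Tr}\theta,\qquad\nu_a=\ell\,\delta_{X,\sigma_aX}+\operatorname{Tr}\big(\theta^{-(a-1)^2}\sigma_a\alpha\big).\tag7$$
By Lemma 4.1(c), the support of $y$ contains three nontrivial orbits, of dimensions at most $d/3$, $d/5$ and $d/7$. We call them the *small orbits*. In particular, $\nu\ge7$.

**Case 2: $\theta=1$.** Suppose $\sigma\alpha\ne\alpha$. Then (7) gives $\|y-\sigma y\|^2=2\ell$. But $(\alpha-\sigma\alpha)/2$ is integral and lies in the prime above $\ell$. So the orbit of $X$ alone contributes a positive multiple of $4\ell$, a contradiction.

Hence $\alpha$ is an odd integer. Since $2\alpha^2\le\ell^2$, we get $\ell\nmid d$. If $n$ is the size of the orbit of $X$, then
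$$\ell+(\ell-1)\alpha=\nu\ge7+n\alpha^2.$$
This fails for $\ell=3$. It also fails for $\ell=5$, where $n\ge4$.

Let $\ell=7$. Since $\|y-\bar y\|^2=14$, some orbit has non-real values. Its weight is at least 4, with equality only for a pair with values $(\pm1\pm\sqrt{-7})/2$. So $\nu\ge9+n\alpha^2$, which forces $\alpha=1$, $n=2$ and $\nu=13$. By (7), $|\sum d_Yy(Y)|=6d$.

If $\{X,X^*\}$ is the only orbit of dimension $d$ in the support of $y$, this sum is at most $(2+11/3)d<6d$. Otherwise there are exactly five nontrivial orbits, of weights $4,2,2,2,2$, and $|\sum y|\le2$ on each. The sum is then at most $1+(4+\frac23+\frac25+\frac27)d<6d$. Both are contradictions.

**Case 3: $\theta\ne1$.** Fourier inversion in (6) gives, for $\zeta^\ell=1$,
$$\sum_{\theta_Y=\zeta}d_Y\chi_X(Y)=\eta d\sum_{k\in\mathbb F_\ell^\times}\zeta^{-k}\theta^{-1/k}.$$
The last sum is $-1$ modulo the prime above $\ell$, so it is nonzero. Hence $\Sigma$ contains an orbit whose twists are non-square powers of $\theta$, and this orbit has weight at least $\ell-1$. Therefore
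$$\operatorname{Tr}|\alpha|^2\le\ell^2-(\ell-1)-\nu\le\ell^2-\ell-6.\tag8$$

Write $\alpha=\sum_{j=1}^{\ell-1}b_j\theta^j$. All $b_j$ are odd, and
$$\operatorname{Tr}|\alpha|^2=\sum_j b_j^2+\sum_{i<j}(b_i-b_j)^2.$$
If $\ell\mid d$, then $\sum b_j=\ell c$ with $c$ even. In that case
$$\operatorname{Tr}|\alpha|^2=\ell\Big(c^2+\sum_j(b_j-c)^2\Big)\ge\ell(\ell-1),$$
contrary to (8). So $\ell\nmid d$.

Inequality (8) excludes $\ell=3$, and for $\ell=5$ it forces $\alpha=\pm1$. For $\ell=7$, at least five of the $b_j$ are equal, since otherwise the trace is at least $6+32$. This leaves $\alpha=\pm1$ or $\alpha=\pm(1\pm2\theta^j)$ with $j\ne0$.

The condition $\nu=\ell+\operatorname{Tr}\alpha\ge7$ makes the outer sign $+$. The value $1-2\theta^j$ has $\nu=15$ and $\operatorname{Tr}|\alpha|^2=34$, contrary to (8). Two possibilities remain.

*(i) $\alpha=1$ and $\ell\in\{5,7\}$.* Here $\nu=2\ell-1$, and $\nu_a=-1$ for $a\ne1$. Hence
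$$\sum_{Y\ne\mathbf 1}(\operatorname{Tr}y(Y))^2=(\ell-1)\sum_a\nu_a-(\ell-1)^2=2(\ell-1).$$
So $y$ has no nonzero rational value away from $\mathbf 1$. For $\ell=7$ it has no nonzero value in $\mathbb Q(\sqrt{-7})$ there either. Indeed, such a value would contribute at least 18 to this sum, or it would have trace zero and give weight at least 14.

Since each $K_Y$ is non-real, every small orbit has size at least $\ell-1$. Thus $\nu\ge1+3(\ell-1)$, a contradiction.

*(ii) $\alpha=1+2\theta^j$ and $\ell=7$.* Here $\nu=11$. For $a\neq 1$, we have $\nu_a=11$ if $ja=(a-1)^2$ in $\mathbb F_7$, and $\nu_a=-3$ otherwise.

Suppose $y$ has a value outside $\mathbb Q(\sqrt{-7})$. Then the small orbits have sizes $6,2,2$ and all values are roots of unity. This gives $\nu_a=4$ for $a\ne1$, a contradiction.

So $y$ takes values in $\mathbb Q(\sqrt{-7})$. Then $\nu_2=\nu_4=11$, and hence $\nu_{-1}=-3$ and $\|y-\bar y\|^2=28$. It follows that the small orbits are two pairs with values $(\pm1\pm\sqrt{-7})/2$ and one pair with value $\pm1$. Now (7) reads
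$$\pm d=1\pm d_1\pm d_2\pm2d_3,$$
where the $d_i$ are distinct proper divisors of $d$. Since $7\nmid d$, this gives $d\le1+(\frac23+\frac15+\frac19)d$, so $d\le45$. But $d$ has three odd prime factors. ∎

**Proposition 4.3.** *Let $n$ be the number of objects with $m_X=27$.*

(a) *We have $n\le22$.*

(b) *Suppose a braided autoequivalence $g$ permutes the objects with order 3 and has exactly three fixed points. Then $g$ fixes every $X$ with $m_X=27$.*

*Proof.* Corollary 3.2 applies to these objects. Since $D\ne27$, the number $n$ is even and at most 26.

(a) Suppose $n\in\{24,26\}$, and put $b_Y=\sum_{m_X=27}\chi_X(Y)$. Then $b_Y\in\mathbb Z$ and $b_Y\equiv nd_Y\pmod3$.

Take any $Y\ne\mathbf 1$ with $3\nmid d_Y$. One exists because $3\mid D$. Each term of $b_Y$ is nonzero, so $\sum_{m_X=27}|\chi_X(Y)|^2\ge n$. Orthogonality gives
$$\sum_Z|\chi_Z(Y)\pm1|^2/m_Z=2,$$
and the term $Z=\mathbf 1$ is positive. Hence $|b_Y|<27-n$.

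For $n=26$ this contradicts the congruence. For $n=24$ it forces $b_Y=0$ for all such $Y$. Then $0=\sum_Yb_Yd_Y\equiv24\pmod9$, a contradiction.

(b) Suppose $gX\ne X$. Put $d=d_X$ and $\psi=\chi_X+\chi_{gX}+\chi_{g^2X}$, and measure weights using $\psi$. Orthogonality and the modular relation $\sum_Y\theta_Yd_Y\chi_X(Y)=\tau\theta_X^{-1}$ give
$$\sum_{Y\ne\mathbf 1}|\psi(Y)|^2=72,\qquad\sum_Y d_Y\psi(Y)=0,\qquad\Big|\sum_Y\theta_Yd_Y\psi(Y)\Big|=9\sqrt3\,d>15d.\tag9$$

Partition $\operatorname{supp}\psi\setminus\mathbf 1$ into *classes*, meaning orbits under the Galois group and $g$ together. The values of $\psi$ lie in the prime above 3 of some $\mathbb Z[\zeta_{3^j}]$. Write a value as $\sum_{0\le i<3^{j-1}}a_i\zeta_{3^j}^i$ with $a_i\in\mathbb Z[\zeta_3]$. Its Galois mean square is the integer $\sum|a_i|^2$. On a class this is at least 2, since the values are not roots of unity.

Every class has weight at least 18:

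- On the fixed pair, $\psi=3\chi_X$.
- On a class of size 6, the values lie in $\sqrt{-3}\,\mathbb Z[\zeta_3]$.
- Any other class has size at least 12, and so weight at least 24.

Divide the middle relation of (9) by 3, grouping the $g$-orbits. Lemma 4.1(c) then gives three classes of dimensions at most $d/3,d/5,d/7$, and $d\ge105$.

If these are all the classes, then by Cauchy–Schwarz the last sum in (9) is at most
$$3+\tfrac1{\sqrt2}\big(\tfrac{36}3+\tfrac{18}5+\tfrac{18}7\big)d<15d.$$
Otherwise there are four classes, each of weight 18 and size at most 6. The twist is then a constant $\theta_0$ on the fourth class. By the middle relation of (9), we may replace $\theta_Y$ by $\theta_Y-\theta_0$. The last sum is then at most
$$6+2\sqrt{108}\big(\tfrac13+\tfrac15+\tfrac17\big)d<15d.$$
Both bounds contradict (9). ∎

## 5. Proof of Theorem B

Call an object *$\ell$-twisted* if its twist is nontrivial and has $\ell$-power order. Then $\ell\mid m_X$, by Lemma 3.1.

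In the next two lemmas, $H$ is a group of odd order $h$ acting by braided autoequivalences. We assume that it fixes a set $F$ of at most three objects pointwise, and acts freely on the other objects. The trivial group is allowed.

**Lemma 5.1.** *Let $\ell\mid D$ be a prime with $\ell\nmid q$. Suppose $\ell\ge5$ or $F=\{\mathbf 1\}$. Then there are at least $2h(\ell-1)$ objects that are $\ell$-twisted.*

*Proof.* The $G_\ell$-module $U$ generated by $e_{\mathbf 1}$ is supported on objects with twist of $\ell$-power order. It is nontrivial. Otherwise $T_\ell$ would fix $se_{\mathbf 1}$, which has full support, whereas $\ell\mid N$.

If $T_\ell^\ell=1$ on $U$, then $U$ is a nontrivial $SL_2(\mathbb F_\ell)$-module generated by a Borel-fixed vector. So it contains the Steinberg module, and all $\ell-1$ primitive $\ell$-th roots of unity are twists. Otherwise some twist $\theta$ has order $\ell^j$ with $j\geq2$, and the twists $\theta^{a^2}$ give at least $\ell-1$ values.

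If $h>1$, then $F$ is Galois-stable, so its twists have order dividing 3 by Lemma 2.1. Thus the group generated by $H$ and duality acts freely on the objects with any one of our $\ell-1$ twist values. ∎

**Lemma 5.2.** *Let $\mathcal C$ be simple. If $q\ge5$, then $r\ge125$. If $q\in\{1,3\}$, and $n$ is as in Proposition 4.3, then*
$$r\ge81q-8n+14.9\,h.$$

*Proof.* Theorem C(2) gives $u_X\ne1$. By Proposition 4.2, $u_X\in\{3,5,7\}$ implies $u_X\mid q$. So if $q\ge5$, then every $m_X\ge125$.

For $q\in\{1,3\}$, (1) gives
$$r=81q-8n+\Delta,\qquad\Delta=\sum_{u_X\ge9}\Big(1-\frac{81}{u_X^2}\Big).\tag{10}$$
By Lemma 5.1, the $\ell$-twisted objects contribute to $\Delta$ at least:

- $5.12h$ for $\ell=5$, since they have $u_X\ge15$;
- $9.79h$ for $\ell=7$, since they have $u_X\ge21$;
- $6.6h$ for $\ell\ge11$, since they have $u_X\ge11$.

At least two primes $\ell\geq5$ divide $D$. If three do, then $\Delta>18h$. If only two do, then $D$ has only three prime factors, so $u_X\ne\ell$ by Proposition 4.2. The contribution of any $\ell\geq11$ then exceeds $18h$. In all cases $\Delta\ge14.9h$. ∎

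**Proof of Theorem B.** Passing to a factor, we may assume that $\mathcal C$ is simple. By Lemma 5.2, only the case $q=3$, $n>0$ remains.

The unit contributes more than $0.99$ to $\Delta$, since $u_{\mathbf 1}\ge105$. Take $X$ with $m_X=27$, and a prime $\ell\ge5$ dividing $D$. By (1), there is $Y\ne\mathbf 1$ with $\chi_X(Y)\ne0$ and $\ell\nmid d_Y$. Then $\ell\mid u_Y$, so $u_Y\ge11$, and the pair $Y,Y^*$ contributes at least $0.66$.

These three objects have twists of 3-power order, so they were not counted in Lemma 5.2. Since $n\le22$, (10) gives
$$r>243-176+14.9+0.99+0.66>83.$$
As $r\equiv3\pmod8$, we conclude that $r\ge91$. ∎

## 6. Proof of Theorem A

We use de-equivariantization as in [DGNO, §4]. Suppose $\mathcal C$ contains a Tannakian subcategory $\operatorname{Rep}(\mathbb Z_p)$, with group of objects $E$. Then $\mathcal C$ is a $\mathbb Z_p$-gauging of a modular category $\mathcal B$ of dimension $D/p^2$. The centralizer of $E$ is $\mathcal B^{\mathbb Z_p}$.

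Let $g$ generate $\mathbb Z_p$, and let $f$ be the number of $g$-fixed objects of $\mathcal B$. Each fixed object gives a free $E$-orbit in the centralizer. Each free $g$-orbit gives one $E$-fixed object.

The double braiding grades $\mathcal C$ faithfully by the characters $x$ of $E$. In degree $x$ we have $\theta_{e\otimes X}=x(e)\theta_X$. So in a nontrivial degree, every $E$-orbit is free and has $p$ distinct twists.

**Lemma 6.1.** *Each nontrivial component consists of $f$ orbits of $E$. Hence $\dim\mathcal B$ is a sum of $f$ odd squares, one for each orbit, and*
$$r=p^2f+\frac{r_{\mathcal B}-f}p,\qquad r\equiv r_{\mathcal B}\equiv f\pmod8.$$

*Proof.* Let $r_x$ be the rank in degree $x$, with $x=0$ the trivial degree. For $e\ne\mathbf 1$ in $E$, the trace of the fusion matrix of $e$ is $r_0-pf$. It also equals $\sum_X\chi_X(e)=\sum_xr_xx(e)$. So $r_x=pf$ for $x\neq0$. Every component has dimension $p\dim\mathcal B$, and the rest follows. ∎

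Now let $\mathcal C$ be non-pointed with $r\le79$. By Theorem B, $\mathcal C_{\rm ad}$ has a nontrivial invertible object, so $\mathcal C$ contains some $\operatorname{Rep}(\mathbb Z_p)$. Lemma 6.1 leaves these possibilities:

| $(p,f)$ | $(3,1)$ | $(5,1)$ | $(7,1)$ | $(3,3)$ | $(3,5)$ | $(3,7)$ | $(5,3)$ |
|---|---|---|---|---|---|---|---|
| $r_{\mathcal B}\le$ | 193 | 241 | 169 | 147 | 101 | 55 | 3 |

In rank 3, the condition $d^2\mid1+2d^2$ forces pointedness. So the last column gives $D=75=r$, and we discard it.

Steps 1 and 2 show that $\mathcal B$ is pointed.

### Step 1: $\mathcal B$ is not simple

Suppose it is. In this step $q,u_X,m_X,n$ refer to $\mathcal B$. Note that $q\equiv f\pmod 8$.

Lemma 5.2 excludes $f=5,7$. Let $f=3$. If $q=3$, then $n\le2$ by Proposition 4.3(b), so $r_{\mathcal B}>227$. If $q\neq3$, then $q\ge11$, and $u_X=3$ requires $q\ge51$. So every $m_X\ge275$. Both cases contradict $r_{\mathcal B}\le147$.

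Thus $f=1$. Then $q=1$ and $\dim\mathcal B\equiv1\pmod p$. Lemma 5.1 gives
$$\sum_{\ell\mid\dim\mathcal B}(\ell-1)\le32,\ 24,\ 12\qquad\text{for }p=3,\ 5,\ 7\text{ respectively.}$$

*The case $p=7$.* Three primes other than 7 contribute at least $2+4+10>12$, a contradiction.

*The case $p=3$.* Some $u_X\le13$. Since $3\nmid u_X$, it is prime. By Proposition 4.2, at least four primes divide $\dim\mathcal B$, so they are exactly $5,7,11,13$. The nontrivial objects then consist of $24,36,60,72$ objects twisted at these primes. They have $u_X\ge25,35,11,13$ respectively. Hence
$$\sum_X\frac1{m_X}\le\frac{24}{625}+\frac{36}{1225}+\frac{60}{121}+\frac{72}{169}+\frac1{5005^2}<1,$$
contrary to (1).

*The case $p=5$.* There are exactly three primes: $3$, $\ell_1\ge7$ and $\ell_2\ge11$. By Lemma 5.1, at most $240-60-100=80$ nontrivial objects have twist of 3-power order.

By Proposition 4.2, no $u_X$ is prime. Thus $u_X=9$ or $u_X\ge21$, and at least 100 objects have $u_X\ge33$. If $a$ objects have $u_X=9$, then
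$$1\le\frac a{81}+\frac{100}{1089}+\frac{141-a}{441}.$$
Since $a$ is even, $a\ge60$.

Fix $X$ with $u_X=9$. By (1), its support contains objects $Y_i\ne\mathbf 1$ with $\ell_i\nmid d_{Y_i}$, for $i=1,2$. In particular $u_{Y_i}\ne9$. By Lemma 4.1(a), $3\ell_2\mid d_{Y_1}$ and $3\ell_1\mid d_{Y_2}$.

The orbits of $Y_1,Y_2$ under $g$ and duality give 20 objects. By Corollary 3.2, these and the $a$ objects above have twists of 3-power order. So $a=60$, and no other nontrivial object has such a twist.

Every object of dimension prime to 3 lies in the support of $\chi_X$, because $\chi_X(Y)\equiv d_Y$. So there are 1 or 61 such objects. But their number is congruent to $\dim\mathcal B\equiv0\pmod3$, a contradiction.

### Step 2: $\mathcal B$ is pointed

Suppose not. We have $r_{\mathcal B}<3\cdot91$. If $\mathcal B_{\rm ad}$ had no nontrivial invertible object, Theorem B would therefore force $\mathcal B$ to be simple.

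So we may now let $E$ denote a minimal nontrivial $g$-stable group of invertible objects of $\mathcal B_{\rm ad}$. It is Tannakian, and it is an elementary abelian $\ell$-group for some prime $\ell$.

Suppose $E$ is not cyclic. Then $|E|=\ell^k$, where $k\geq2$ is the order of $\ell$ modulo $p$. Each nontrivial component of the $\widehat E$-grading has rank divisible by $\ell$. So $r_{\mathcal B}\ge|E|+\ell(|E|-1)$, which leaves only $E=\mathbb Z_5^2$ with $f\in\{1,3\}$. The ranks of the 24 nontrivial components are then multiples of 5 congruent to $f$ modulo 8. Each is at least 25, which is impossible.

Thus $E=\mathbb Z_\ell$. Apply Lemma 6.1 to $(\mathcal B,E)$, obtaining a modular category $\mathcal B_1$ and a number $f_1$. Then
$$f_1\equiv f\pmod8,\qquad\ell^2f\le\ell^2f_1\le r_{\mathcal B}.\tag{11}$$
The rank of $\mathcal B_1$ exceeds 3. Otherwise $\mathcal B_1$ would be pointed with all objects fixed, giving $r_{\mathcal B}=\dim\mathcal B$.

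The equivariantization of $E$ is a Tannakian subcategory $\operatorname{Rep}(H)\subseteq\mathcal C$. The group $H$ acts on $\mathcal B_1$ and has the normal subgroup $K=\widehat E$. The quotient $H/K=\langle g\rangle$ gives the action of $g$ on $\mathcal B_1^K\subseteq\mathcal B$.

**(i) $g$ acts nontrivially on $E$.** Then $(p,\ell)$ is $(3,7)$, $(3,13)$ or $(5,11)$.

If $f>1$, then (11) forces $\ell=7$, $f_1=3$ and $r_{\mathcal B}=147$. So $\mathcal B_1$ has rank 3, which was excluded. Hence $f=1$, and (11) gives $f_1=1$.

The objects of $\mathcal B$ in nontrivial degrees have codegree $\ell^2$, so their twists have $\ell$-power order. Also $\dim\mathcal B_1$ is prime to $p\ell$. Lemma 5.1, applied to $\mathcal B$, gives
$$\sum_{\ell'\mid\dim\mathcal B_1}(\ell'-1)\le\frac{r_{\mathcal B}-\ell^2}{2p}\le24,\ 4,\ 12$$
in the three cases. So $\dim\mathcal B_1$ has at most two prime factors. By Lemma 4.1(a), $\mathcal B_1$ is not perfect.

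The nonabelian group $H=\mathbb Z_\ell\rtimes\mathbb Z_p$ acts on the nontrivial group of invertible objects of $\mathcal B_1$, and $K$ fixes only the unit. Take an irreducible submodule and extend scalars. The group $\mathbb Z_p$ permutes its $K$-eigenspaces freely, so $\mathbb Z_p$ fixes a nontrivial invertible object. The $K$-orbit of that object gives a nontrivial $g$-fixed object of $\mathcal B$. This contradicts $f=1$.

**(ii) $g$ fixes $E$ pointwise.** Then $\ell\le f$, so (11) gives $p=\ell=3$ and $f\in\{3,5\}$.

A $g$-stable $E$-orbit in a nontrivial degree would be fixed pointwise, since its twists are distinct. Together with its dual and $E$, it would give $f\ge9$. So $g$ permutes the $f_1$ orbits in each such degree freely, and $3\mid f_1$. By (11), $f=f_1=3$.

These three orbits have the same dimension, so $\dim\mathcal B_1$ is three times a square. Moreover,
$$r_{\mathcal B_1}=3+3(r_{\mathcal B}-27)\le363.$$

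Let $F=\{\mathbf 1,Y,Y^*\}$ be the set of $K$-fixed objects of $\mathcal B_1$. The group $H$, of order 9, fixes $F$ pointwise. The only $g$-fixed objects of $\mathcal B$ are those in $E$. This has two consequences.

- $H$ acts freely outside $F$, since an $H$-stable $K$-orbit there would give another $g$-fixed object.
- $H=\mathbb Z_3^2$. If $H$ were cyclic, then $Y$ would have an $H$-equivariant structure, again giving another $g$-fixed object.

Let $A_1$ be the group of invertible objects of $\mathcal B_1$. The group $\mathbb Z_3^2$ cannot act freely on the nonidentity elements of a nontrivial abelian group of order prime to 3. So $A_1$ is a 3-group.

If $A_1\ne1$, its subgroup of $H$-fixed points is nontrivial, and so equals $F$. A nontrivial fixed point in $A_1/F$ would give an $H$-orbit of size at most 3 outside $F$. Hence $A_1=1$ or $A_1=F$. Three cases remain.

- *$A_1=F$ is Tannakian.* The only $H$-stable $F$-orbit is $F$ itself. So the number of free $F$-orbits is $1$ modulo 3 in the trivial degree, and $0$ modulo 3 in a nontrivial degree. These numbers are equal by Lemma 6.1, a contradiction.

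- *$A_1=F$ is nondegenerate.* Its centralizer is nontrivial and perfect, with square dimension and rank at most 121. The group $H$ acts freely on its nontrivial objects. Lemmas 4.1(a) and 5.1 give rank at least $18(4+6)>121$, a contradiction.

- *$A_1=1$.* Then $\mathcal B_1$ is simple, by Theorem B. By Proposition 4.3(b), only $Y$ and $Y^*$ can have codegree 27. If they did, Lemma 4.1(c) would give three free $H$-orbits in the support of the $H$-invariant character $\chi_Y$. With the unit, their weight would exceed 27. So $n=0$, and Lemma 5.2 gives $r_{\mathcal B_1}\ge243+14.9\cdot9>363$, a contradiction.

Hence $\mathcal B$ is pointed.

### Step 3: the list

Let $A$ be the metric group of $\mathcal B$, so that $f=|A^g|$. The group $A$ acts transitively on the objects of each nontrivial component of the crossed extension. So these objects have a common odd dimension $t$, and $|A|=ft^2$.

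Consequently $\mathcal C$ has $pf$ objects of dimension 1, $f(t^2-1)/p$ of dimension $p$, and $p(p-1)f$ of dimension $t$. Since $\mathcal C$ is not pointed, $t\ge3$. We now apply the bounds on $r_{\mathcal B}=|A|$.

- If $f=1$, then $t^2\equiv1\pmod p$. So $t\in\{5,7,11,13\}$ for $p=3$, $t\in\{9,11\}$ for $p=5$, and $t=13$ for $p=7$.
- If $f=3$, then $t\in\{3,5,7\}$.
- If $f=5$, then $|A|=45$. This is impossible, since $g$ fixes a nonzero element of the 3-part.
- If $f=7$, then $|A|\ge63>55$, which is impossible.

For a prime $t\ne p$, a metric group of order $t^2$ with an isometry of order $p$ is a plane, because a cyclic one has only the isometries $\pm1$. The orthogonal group of $A_t^\pm$ is dihedral of order $2(t\mp1)$, which determines the sign.

For $t=9$, an action of order 5 forces $A=\mathbb F_3^4$. The form has minus type, since $5\nmid|O_4^+(3)|$. This gives exactly the table in Theorem A.

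Conversely, all the listed pairs exist. For rank 35, take $\mathbb F_3^3$ with the sum-of-squares form and the cyclic shift.

The obstructions to gauging lie in $H^3(\mathbb Z_p,A)$ and in $H^4(\mathbb Z_p,\mathbb C^\times)=0$ [ENO2]. The first is restricted from $H^3(\langle g,-1\rangle,A)$. That group vanishes, because the central element $-1$ acts as $-1$ on $A$ and $|A|$ is odd. So every listed pair has a gauging, with the stated rank and dimensions. ∎
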